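# Generalized resilience at the optimal sample size: sharp rates under Wasserstein and total variation corruption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, Jiao and Steinhardt showed that generalized resilience permits robust estimation. Their general finite-sample method treats sampling error as additional corruption, which loses polynomial factors. We show that sampling costs only a deletion of mass that is small in $L_2$. This gives a finite-sample resilience theorem for Wasserstein corruption of any order, combined with outliers, with the same corruption budget as the population theorem. We also determine the minimax rates of their two $W_1$ problems, second moment estimation and linear regression, with no logarithmic gaps. For regression with $2<k\le4$ moments, the optimal rate is attained in polynomial time.

## 1. Setting and previous results

Let $\mathcal X$ be a Polish space with a Borel pseudometric $c$ taking values in $[0,\infty]$, and let $q\ge1$. We use $0\cdot\infty=0$. Let $X_1,\dots,X_n$ be i.i.d. from $P$. We observe $\tilde X_1,\dots,\tilde X_n$, and there are unobserved flags $O_i\in\{0,1\}$ with
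$$\frac1n\sum_i O_i\le\eta,\qquad \frac1n\sum_i(1-O_i)\,c(X_i,\tilde X_i)^q\le\epsilon^q .$$
In the *adaptive* model these inequalities hold surely, and the adversary sees the whole sample. In the *oblivious* model the triples $(X_i,\tilde X_i,O_i)$ are i.i.d., and the inequalities hold in expectation. Theorems 1–3 hold in both models.

Pure Wasserstein corruption is the case $\eta=0$. Pure total variation (TV) corruption is the case $c=\infty$ off the diagonal. There $\epsilon$ is irrelevant, so in Theorem 1 we take $\epsilon>0$.

Write $P_n$ and $\tilde P_n$ for the clean and observed empirical laws, and $Pf=\int f\,dP$. Throughout, $0<\delta\le1/20$. Constants $C$ are universal, and $c_k,C_k$ depend only on $k$. Let $\mathcal G_k(\sigma)$ be the set of laws on Euclidean space with $\|\langle v,X\rangle\|_{L_k}\le\sigma|v|$ for all $v$. For $k>2$ put
$$\beta=\frac{k-2}{k-1},\qquad \gamma=\frac{d+\log(1/\delta)}n .$$

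**The results of Zhu, Jiao and Steinhardt [ZJS].** With infinite data, resilience at twice the corruption level suffices for robust estimation (their Theorems 3.1 and 4.2). In finite samples, their general TV bound requires resilience to deletions of mass $2\eta+C\sqrt{(D+\log(1/\delta))/n}$, where $D$ is a VC dimension. Their Wasserstein finite-sample bounds cover only Euclidean $W_1$ and convex functions of $\langle v,x\rangle$ or $|\langle v,x\rangle|$, under extra moment assumptions.

On $\mathcal G_k(1)$, their Theorem 4.3 estimates the second moment matrix with error $C\tilde\epsilon^{\beta}$, where
$$\tilde\epsilon=\delta^{-1}\big(\epsilon+\sqrt{d/n}+n^{-(k-1)/(2k)}\big).\tag{1}$$
Their Theorem 4.4 (Theorem 1.4 for $k=3$) gives the same rate for regression over the unit ball. For a ball of radius $R\ge1$, its corruption term is $R^{2+\beta}(\epsilon/\delta)^\beta+R^4(\epsilon/\delta)^2$. No efficient regression algorithm is given.

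**Later work.** The TV examples have been sharpened by separate arguments for means [DKP, ORT], covariances [AZ, OR], and uniform means and regression [ORe]. For Wasserstein corruption, Liu and Loh [LL] treat Gaussian and elliptical models, and note that the optimality of the bounds in [ZJS] is unaddressed. Chao and Dobriban [CD] treat location, fixed-design regression and density estimation. The combined model is studied in [NGS, PP] for means, distribution learning and PCA.

To my knowledge, the bounds of [ZJS] remain the best known for generalized resilience and for the two $W_1$ problems under moment assumptions.

## 2. New results

### 2.1 The general theorem

Fix $\ell\ge1$ and put $\|A\|_*=\max\{\|A\|_{L_1},\|A\|_{L_2}/\ell\}$. For $\ell=1$ this is the $L_2$ norm.

A *plan* for a law $Q$ with budget $(\epsilon,\eta,\alpha)$ is a random tuple $(X,X',A,B)$ with $X\sim Q$ and $A,B\ge0$, whose weight $W=(1-A-B)_+$ satisfies
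$$E[Wc(X,X')^q]\le\epsilon^q,\qquad EB\le\eta,\qquad \|A\|_*\le\alpha .$$
Decreasing $A$ and $B$, we can always arrange $A+B\le1$ without changing $W$. Mixtures of plans with a given budget have the same budget.

A plan produces the law $r$ given by $rh=E[Wh(X')]/EW$. It is *friendly for $f$* if $f(X')$ lies between $f(X)$ and $rf$ almost surely. Let $I_Q(f;\epsilon,\eta,\alpha)$ be the closed interval spanned by the values $rf$ of friendly plans. It contains $Qf$.

For $\alpha=0$ we recover the friendly perturbations of [ZJS] when $\eta=0$, and their deletions in the TV case. The new ingredient is the *soft deletion* $A$.

As in [ZJS], we assume the *intermediate value property*: if $c(x,y)<\infty$ and $f(x)<m<f(y)$, then some $z$ has $f(z)=m$ and $c(x,z),c(z,y)\le c(x,y)$. This is automatic for TV, and for continuous $f$ on a normed space. For $g\ge0$ and $\lambda\ge0$ define
$$g_\lambda(x)=\inf\{g(y)+\lambda c(x,y)^q:\ c(x,y)<\infty\}.$$

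**Theorem 1.** *Let $\mathcal F$ be a family of $P$-integrable Borel functions with the intermediate value property. Put $\nu=(D+\log(10/\delta))/n$, in one of the following cases.*

*(a) $\mathcal F$ is finite, $D=\log|\mathcal F|$, and $\ell=1$.*

*(b) The sets $\{g>t\}$ and $\{g_\lambda>t\}$, for $g=(\pm(f-m))_+$, $f\in\mathcal F$, $m\in\mathbb R$ and $\lambda,t\ge0$, have VC dimension at most $D$, and $\ell=\log(e/\nu)$.*

*Let $s=K\sqrt\nu$, where $K=5$ in (a) and $K\ge5$ is a universal constant in (b). Assume $2\eta+6s<1$. There is an estimator $\hat m$, using no knowledge of $P$, such that with probability at least $1-\delta$,*
$$\hat m(f)\in I(f):=I_P(f;\,2\epsilon,\,2\eta,\,6s)\qquad\text{for all }f\in\mathcal F.$$

In [ZJS], a convex bridge function is written as $\sup_{f\in\mathcal F_\theta}Pf$, after absorbing constants into $f$. Applying Theorem 1 to $\mathcal F=\bigcup_\theta\mathcal F_\theta$ immediately gives the following.

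**Corollary (generalized resilience).** *Let $L$ be any loss. Suppose that:*

- *some $\theta^*$ has $\sup I(f)\le\rho_1$ for all $f\in\mathcal F_{\theta^*}$;*
- *every $\theta$ with $\inf I(f)\le\rho_1$ for all $f\in\mathcal F_\theta$ has $L(P,\theta)\le\rho_2$.*

*Then with probability at least $1-\delta$, the set $\{\theta:\sup_{f\in\mathcal F_\theta}\hat m(f)\le\rho_1\}$ is nonempty, and all its elements have $L(P,\theta)\le\rho_2$.*

For Wasserstein corruption, the transport budget is now $2\epsilon$, exactly as with infinite data, in place of (1).

For TV, since $EA\le\|A\|_*$, our hypothesis is implied by that of the general convex-bridge bound in [ZJS], up to the constant $K$. It can be much weaker. For example, if $\|f-Pf\|_{L_k}\le1$ with $k\ge2$, and $\eta,\nu$ are small, Hölder's inequality turns case (a) into the optimal error $C(\eta^{1-1/k}+\sqrt\nu)$. Their general bound gives $C(\eta+\sqrt\nu)^{1-1/k}$.

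For a single function, all three budgets are sharp up to constant factors, at every $P$.

**Proposition (converse).** *Let $\ell=1$, $\alpha=\sqrt{\log(1/\delta)/(8n)}$ and $\eta+\alpha\le1/2$. Let $r$ come from a friendly plan for $P$ with budget $(\epsilon/2,\eta/2,\alpha)$. In the oblivious model, every estimator of the mean of $f$ errs by at least $|rf-Pf|/2$ with probability greater than $\delta$, under one of the true laws $P$ and $r$. Moreover, the tails of $r$ are controlled by those of $P$: $r(|f-rf|>t)\le2P(|f-rf|>t)$.*

### 2.2 Minimax rates under $W_1$

Now $c$ is the Euclidean distance and $q=1$. The *minimax error* is the smallest error that an estimator can guarantee with probability $1-\delta$, over all allowed laws and adversaries.

**Theorem 2.** *For $k>2$, the minimax error for estimating $E[XX^\top]$ in operator norm over $\mathcal G_k(\sigma)$ in $\mathbb R^d$ is, up to factors depending only on $k$,*
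$$\sigma^2\min\Big\{1,\ (\epsilon/\sigma)^{\beta}+\eta^{1-2/k}+\gamma^{\min\{1/2,\,1-2/k\}}\Big\}.$$
*When $\epsilon\le\sigma$ and $\eta,\gamma\le1/C$, it is attained without knowledge of $k$ or $\sigma$.*

For regression, the adversary corrupts pairs $(X,Y)\in\mathbb R^{d+1}$. Let $\theta^*$ minimize $L(\theta)=E(Y-\langle\theta,X\rangle)^2$ over $\Theta=\{|\theta|\le R\}$. Put $\mathcal E(\theta)=L(\theta)-L(\theta^*)$ and $\bar R=\max\{R,1\}$. As in [ZJS], assume that the law of $(X,\,Y-\langle\theta^*,X\rangle)$ is in $\mathcal G_k(\sigma)$.

**Theorem 3.** *Let $k>2$ and $\tau=(\epsilon/\sigma)^{k/(k-1)}+\eta+\gamma$.*

*(i) There is an estimator such that, with probability at least $1-\delta$,*
$$\mathcal E(\hat\theta)\le C_k\,\bar R^2\sigma^2\min\{1,\tau\}^{1-2/k}.$$
*For $R\ge1$ this is the minimax error up to factors depending only on $k$. The lower bound holds even without noise.*

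*(ii) For $2<k\le4$, this bound is attained in polynomial time.*

*(iii) For every $k>2$, a single convex program attains this bound with $\tau$ replaced by*
$$(\epsilon/\sigma)^{k/(k-1)}+d/n+\sqrt d\,\big(\eta+\log(1/\delta)/n\big).$$
*In particular, it matches (i) when $\eta=0$ and $\log(1/\delta)=O(\sqrt d)$.*

For comparison, take $k=3$, $\sigma=R=1$ and $\eta=0$. In both problems, the bound
$$\delta^{-1/2}\big(\sqrt\epsilon+(d/n)^{1/4}+n^{-1/6}\big)\qquad\text{improves to}\qquad \sqrt\epsilon+\Big(\frac{d+\log(1/\delta)}n\Big)^{1/3}.$$
For general $k$ and fixed $\delta$, the sample size at which regression reaches its infinite-data rate falls from $d\epsilon^{-2}+\epsilon^{-2k/(k-1)}$ to $d\epsilon^{-k/(k-1)}$. The infinite-data rate also improves, from $R^{2+\beta}\epsilon^\beta+R^4\epsilon^2$ to $R^2\epsilon^\beta$.

**Scope.** The infinite-data $W_1$ rate in Theorem 2 is already in [ZJS], and its TV terms for $k\ge4$ agree with [AZ, OR]. Its estimator takes exponential time. I do not claim that the logarithm in Theorem 1(b) is optimal. Our estimators take $\epsilon,\eta,\delta$ as input; Section 5.1 removes this requirement for Theorem 3(i).

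## 3. Proof of Theorem 1

We make the usual measurability assumption on suprema over VC classes. The envelopes $g_\lambda$, their near-minimizers, and the intermediate points can be taken universally measurable [BS, Propositions 7.47, 7.49, 7.50].

For $g\ge0$, let $V_Q(g;\epsilon,\eta,\alpha)$ be the infimum of $E[Wg(X')]$ over plans for $Q$ with that budget. Define
$$\hat V(g)=V_{\tilde P_n}(g;\epsilon,\eta,2s),\qquad F(m)=\hat V((f-m)_+)-\hat V((m-f)_+).$$
The function $F$ is continuous and nonincreasing. It is nonnegative at $\min_if(\tilde X_i)$ and nonpositive at $\max_if(\tilde X_i)$. **The estimator** $\hat m(f)$ is its smallest zero between these two points.

This combines Huber's estimating equation with optimistic optimization; see [BLLZ] for the latter. We will show that $\hat V(g)$ lies between $V_P(g;2\epsilon,2\eta,5s)$ and $Pg$.

### 3.1 Sampling is a soft deletion

For $G\ge0$, let $S_Q(G;\alpha)$ be the infimum of $E[(1-A)G(X)]$ over $X\sim Q$ and $A\in[0,1]$ with $\|A\|_*\le\alpha$. Consider the inequalities
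$$\text{(U)}\quad S_{P_n}(G;s)\le PG,\qquad\qquad \text{(L)}\quad S_{P_n}(G;3s)\ge S_P(G;5s).$$

**Lemma 1.** *Fix an integrable $G\ge0$. With probability at least $1-2e^{-n\nu}$, there are $a_i\in[0,1]$ with*
$$\frac1n\sum_i a_i^2\le6\nu,\qquad \frac1n\sum_i(1-a_i)G(X_i)\le PG,$$
*so (U) holds. In case (a), (L) holds with probability at least $1-e^{-n\nu}$.*

*Proof.* If $P(G>0)\le3\nu$, take $a=\mathbf 1\{G>0\}$, so that $(1-a)G=0$. Otherwise take $a=\min\{1,G/T\}$, with $T>0$ chosen so that $Pa^2=3\nu$. In both cases Chernoff's bound gives $P_na^2\le6\nu$, except with probability $e^{-n\nu}$.

In the second case $(1-a)G=Ta(1-a)$. The variable $a(1-a)$ lies in $[0,1/4]$ and has variance at most $3\nu$. By Bernstein's inequality, except with probability $e^{-n\nu}$,
$$P_n[a(1-a)]\le P[a(1-a)]+3\nu=Pa\le PG/T.$$
This proves the first assertion.

For (L), put
$$\phi_T(u)=\min_{0\le a\le1}\{(1-a)u+Ta^2\}.$$
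This equals $u-u^2/(4T)$ for $u\le2T$, and $T$ otherwise. If $P(G>0)\le25s^2$, then $S_P(G;5s)=0$ and we are done. Otherwise choose $T$ with $P\min\{1,G/(2T)\}^2=25s^2$. Then
$$S_P(G;5s)\le P\phi_T(G)-25Ts^2 .$$

Let $h=\phi_{2T}(G)$. Then $\phi_T(G)\le h-h^2/(8T)$. Indeed, if $G\le2T$, then $h-\phi_T(G)=G^2/(8T)$ and $h\le G$. If $G>2T$, then $3T/2\le h\le2T$.

Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, it follows that $Pe^{-h/(4T)}\le e^{-P\phi_T(G)/(4T)}$. By Markov's inequality, $P_nh\ge P\phi_T(G)-4T\nu$ except with probability $e^{-n\nu}$. On that event,
$$S_{P_n}(G;3s)\ge P_nh-18Ts^2\ge P\phi_T(G)-25Ts^2. \qquad\square$$

**Lemma 2.** *In case (b), with probability at least $1-\delta/2$, (U) and (L) hold simultaneously for all integrable $G\ge0$ whose sets $\{G>t\}$, $t\ge0$, are empty or belong to the VC class.*

*Proof.* We use the additive and relative VC inequalities [BBL, Section 3 and Theorem 5.1]. For $K$ large enough, with probability at least $1-\delta/2$, every set $H$ in the class satisfies
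$$|PH-P_nH|\le\min\big\{s,\ s\sqrt{\ell\max\{PH,P_nH\}}\big\}.$$
Put $\omega(u)=\min\{u,s\sqrt{\ell u},s\}$, $u(t)=P(G>t)$ and $u_n(t)=P_n(G>t)$. Then
$$u_n-\omega(u_n)\le u,\qquad u-\omega(u)\le u_n.\tag{2}$$
The function $\omega$ is concave, with $0\le\omega'(u)\le\min\{1,s\sqrt{\ell/u}\}$. Hence $\int_0^1\omega'\le s$ and $\int_0^1\omega'^2\le\nu+s^2\ell\log(1/\nu)\le s^2\ell^2$. So $\|\omega'\|_*\le s$ under the uniform law on $[0,1]$.

For a given law of $A$, the mean of $(1-A)G$ is smallest when $A$ and $G$ are comonotone. Therefore
$$S_Q(G;\alpha)=\inf_\Omega\int_0^\infty\big[Q(G>t)-\Omega(Q(G>t))\big]\,dt,$$
where $\Omega$ ranges over concave functions on $[0,1]$ with $\Omega(0)=0$, $0\le\Omega'\le1$ and $\|\Omega'\|_*\le\alpha$. Here $\Omega'$ is the decreasing rearrangement of $A$. Taking $\Omega=\omega$ and using (2) proves (U).

For (L), let $\|\Omega'\|_*\le3s$ and put $\Omega_1(u)=\min\{u,\Omega(u)+\omega(u)\}$. The map $u\mapsto u-\Omega(u)$ is nonnegative and nondecreasing, so (2) gives
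$$u_n-\Omega(u_n)\ge u-\Omega_1(u).$$
Also $\Omega_1$ is concave and at most $\Omega+\omega$. The Hardy–Littlewood–Pólya majorization inequality gives $\|\Omega_1'\|_*\le\|\Omega'+\omega'\|_*\le4s$. Integrating over $t$ proves (L). $\square$

This lemma is a variance-sensitive form of the mean-cross lemma of [ZJS].

### 3.2 Corruption and duality

**Lemma 3.** *On an event of probability at least $1-4e^{-n\nu}$, for all $g\ge0$,*
$$V_{P_n}(g;2\epsilon,2\eta,3s)\le\hat V(g)\le S_{P_n}(g;s).$$

*Proof.* Let $J$ be uniform on $\{1,\dots,n\}$. We first find $a_i,b_i$ such that $(X_J,\tilde X_J,a_J,b_J)$ is a plan with budget $(\epsilon,\eta,s)$.

In the adaptive model take $a_i=0$ and $b_i=O_i$. In the oblivious model, apply the first part of Lemma 1 to the i.i.d. variables $(1-O_i)c(X_i,\tilde X_i)^q$ and to the $O_i$, obtaining $a_i'$ and $a_i''$. Take $a_i=a_i'+a_i''$ and $b_i=(1-a_i'')O_i$. The weight is then at most $(1-a_i')(1-O_i)$, and $\|a_J\|_*\le2\sqrt{6\nu}\le s$.

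Any plan for $P_n$ can be realized as $(X_J,X',A,B)$. Then $(\tilde X_J,X',A+a_J,B+b_J)$ is a plan for $\tilde P_n$. Its weight is at most each of the two original weights. So the objective does not increase, and by Minkowski's inequality the budgets add. Starting from budget $(0,0,s)$ gives the upper bound.

Exchanging the roles of $X_J$ and $\tilde X_J$, and starting from budget $(\epsilon,\eta,2s)$, gives the lower bound. $\square$

The next lemma adapts the usual Wasserstein duality [BM].

**Lemma 4.** *For each $P$-integrable $g\ge0$ there are nonrandom $\lambda\ge0$ and $\Lambda\in[0,\infty]$ such that (L) for $G=\min\{g_\lambda,\Lambda\}$ implies*
$$V_{P_n}(g;2\epsilon,2\eta,3s)\ge V_P(g;2\epsilon,2\eta,5s).$$

*Proof.* The function $\Phi(u,t)=V_P(g;u^{1/q},t,5s)$ is finite and nonincreasing. Mixing plans shows that it is convex. Let $(-\lambda,-\Lambda)$ be a subgradient at $((2\epsilon)^q,2\eta)$. If $\eta=0$, omit the second variable and put $\Lambda=\infty$. Set $z=\lambda(2\epsilon)^q+2\Lambda\eta$.

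Every plan for $P$ with $\|A\|_*\le5s$ and finite transport cost satisfies
$$V_P(g;2\epsilon,2\eta,5s)+z\le E\big[W\big(g(X')+\lambda c(X,X')^q\big)+\Lambda B\big].\tag{3}$$
Given $A\in[0,1]$, take $B=(1-A)\mathbf 1\{g_\lambda(X)>\Lambda\}$, and let $X'$ nearly attain $g_\lambda(X)$. To keep the cost finite, cancel moves longer than $N$; since $Pg<\infty$, the effect vanishes as $N\to\infty$. The right side of (3) then approaches $E[(1-A)G(X)]$. Hence
$$V_P(g;2\epsilon,2\eta,5s)\le S_P(G;5s)-z.$$

Conversely, when $A+B\le1$, the integrand in (3) is always at least $(1-A)G(X)$. Applying this to plans for $P_n$ gives
$$V_{P_n}(g;2\epsilon,2\eta,3s)\ge S_{P_n}(G;3s)-z.$$
Now use (L). $\square$

### 3.3 Conclusion

**Lemma 5.** *If $m<\inf I(f)$, then $V_P((f-m)_+;2\epsilon,2\eta,5s)>P(m-f)_+$.*

*Proof.* Suppose not, and fix $m'$ with $m<m'<\inf I(f)\le Pf$. For each $\zeta>0$ there is a plan with budget $(2\epsilon,2\eta,5s)$ and $E[W(f(X')-m)_+]\le P(m-f)_++\zeta$. We deduce that some plan with budget $(2\epsilon,2\eta,6s)$ satisfies
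$$E[W(f(X')-m')_+]\le P(m'-f)_+.\tag{4}$$
If $P(m'-f)_+>0$, it exceeds $P(m-f)_+$, and a small $\zeta$ suffices. Otherwise add $W\mathbf 1\{f(X')>m'\}$ to $A$. This makes the left side of (4) zero. It increases $\|A\|_*$ by at most $\sqrt{\zeta/(m'-m)}$, which is at most $s$ for small $\zeta$.

Now modify the plan as follows.

- Where $f(X)\le m'$, set $X'=X$ and $A=B=0$.
- Where $f(X')>f(X)$ or $W=0$, set $X'=X$.
- Where $f(X')<m'<f(X)$, replace $X'$ by an intermediate point at which $f=m'$.

These changes preserve the budget and (4). Now $f(X')$ lies between $f(X)$ and $m'$, and $E[W(f(X')-m')]\le0$. For the trivial plan ($X'=X$, $A=B=0$), this expectation is $Pf-m'>0$. Some mixture of the two plans makes it zero. That mixture is friendly and has $rf=m'$, which contradicts $m'<\inf I(f)$. $\square$

*Proof of Theorem 1.* Work on the event of Lemma 3, and fix $m<\inf I(f)$. Suppose that (U) holds for $(m-f)_+$, and that (L) holds for the function $G$ which Lemma 4 associates with $(f-m)_+$. Lemmas 3–5 give
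$$\hat V((f-m)_+)\ge V_P((f-m)_+;2\epsilon,2\eta,5s)>P(m-f)_+\ge\hat V((m-f)_+).$$
Thus $F(m)>0$, and so $\hat m(f)>m$. The upper endpoint is symmetric.

In case (a), Lemma 1 bounds the failure probability by $3e^{-n\nu}$ for each $m$. The events $\{\hat m(f)\le m\}$ increase with $m$, so the same bound holds for $\{\hat m(f)<\inf I(f)\}$. The total failure probability is at most $(4+6|\mathcal F|)e^{-n\nu}\le\delta$.

In case (b), Lemma 2 covers all $f$ and $m$ at once. The total is at most $\delta/2+4e^{-n\nu}\le\delta$. $\square$

*Proof of the Proposition.* Take $A+B\le1$, and note that $EW\ge1/2$. Starting from $r$, move $X'$ back to $X$. This costs at most $2(\epsilon/2)^q\le\epsilon^q$. Then restore the mass deleted by $B$, by flagging a fraction $EB/E(1-A)\le\eta$.

The resulting law has density $E[1-A\mid X]/E(1-A)$ with respect to $P$. Its $\chi^2$ divergence from $P$, and hence its KL divergence, is at most $4\alpha^2$. By the Bretagnolle–Huber inequality, every test between these two laws has an error probability at least $e^{-4n\alpha^2}/4=\sqrt\delta/4>\delta$.

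The tail bound follows from $|f(X')-rf|\le|f(X)-rf|$. $\square$

## 4. Upper bound in Theorem 2

Scale so that $\sigma=1$. Let $\mathcal N$ be a $1/4$-net of the unit sphere with $|\mathcal N|\le9^d$. Apply Theorem 1(a) to $f_v(x)=\langle v,x\rangle^2$ for $v\in\mathcal N$, so that $s^2\le C\gamma$.

If $\epsilon>1$ or $2\eta+6s>1/2$, output $0$, which has error at most $1$. Otherwise let $\hat M$ minimize $\max_{v\in\mathcal N}|v^\top Mv-\hat m(f_v)|$ over symmetric $M$. The operator norm of a symmetric matrix $H$ is at most $2\max_{v\in\mathcal N}|v^\top Hv|$. Hence
$$\|\hat M-E[XX^\top]\|\le4\max_{v\in\mathcal N}|\hat m(f_v)-Pf_v|.$$

It remains to bound $I(f_v)$. Take a friendly plan with $A+B\le1$. Write $m=rf_v$, $\mu=Pf_v\le1$, $U=|\langle v,X\rangle|$ and $U'=|\langle v,X'\rangle|$. Then
$$(m-\mu)EW=E[W(U'^2-U^2)]-E[(A+B)(U^2-\mu)].\tag{5}$$
We have $\|U^2-\mu\|_{L_{k/2}}\le2$ and $A,B\in[0,1]$. By Hölder's inequality, the last term is at most
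$$2(2\eta)^{1-2/k}+2(36s^2)^{\min\{1/2,\,1-2/k\}}$$
in absolute value.

If $\epsilon=0$, we use the TV cost, and the first term of (5) vanishes. Otherwise note that $U'>U$ forces $U'\le\sqrt m$, by friendliness. So for every $T>0$,
$$|U'^2-U^2|\le2(T+\sqrt m)\,|X-X'|+U^2\mathbf 1\{U>T\}.$$
With $T=\epsilon^{-1/(k-1)}$, the first term of (5) is at most $5\epsilon^\beta+4\epsilon\sqrt m$ in absolute value.

Since $EW\ge1/2$, these bounds give $m\le C+8\sqrt m$, and so $m\le C$. Finally $\epsilon\le\epsilon^\beta$, and (5) gives the claimed rate. $\square$

## 5. Upper bounds in Theorem 3

Divide $X$ by $\sigma$, $Y$ by $\sigma\bar R$, and $\theta$ by $\bar R$. Risks are divided by $\sigma^2\bar R^2$, and distances by at least $\sigma$. We write $\epsilon$ for $\epsilon/\sigma$. Now $\Theta$ lies in the unit ball, and
$$\|\langle v,X\rangle\|_{L_k}\le|v|,\qquad \|Y\|_{L_k}\le2,\qquad \|Y-\langle\theta,X\rangle\|_{L_k}\le3\quad(\theta\in\Theta).$$
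Put $\|v\|_\Sigma^2=E\langle v,X\rangle^2$. First-order optimality of $\theta^*$ gives $\mathcal E(\theta)\ge\|\theta-\theta^*\|_\Sigma^2$ on $\Theta$.

Let $\kappa=1$ in parts (i) and (ii), and $\kappa=\sqrt d$ in part (iii). Let $\tau$ be any number with
$$\tau\ge\epsilon^{k/(k-1)}+d/n+\kappa\big(\eta+\log(1/\delta)/n\big).$$
Since $\mathcal E\le9$ on $\Theta$, we may assume $\tau\le1$. Put
$$T=\tau^{-1/k},\qquad \rho=T^2\tau=T^{2-k}=\tau^{1-2/k}.$$
Note that $\epsilon\le T\tau$. We must achieve $\mathcal E(\hat\theta)\le C_k\rho$.

**Lemma 6.** *Fix $a,b,t>0$. With probability at least $1-e^{-t}$, every $a$-Lipschitz $h$ with $\sup h-\inf h\le b$ satisfies*
$$|\tilde P_nh-P_nh|\le2a\epsilon+2b\eta+bt/n.$$

*Proof.* Corruption changes the $i$th value of $h$ by at most $Z_i=bO_i+(1-O_i)\min\{a\,c(X_i,\tilde X_i),b\}$. This settles the adaptive model. In the oblivious model the $Z_i\in[0,b]$ are i.i.d. with $EZ_i\le a\epsilon+b\eta$ and $Ee^{Z_i/b}\le e^{2EZ_i/b}$. Apply Markov's inequality. $\square$

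### 5.1 Parts (i) and (iii)

We minimize a truncated loss, in the tradition of [AC]. Let $\hat\theta$ minimize $\tilde P_nh_\theta$ over $\Theta$ to accuracy $\rho$, where $h_\theta(x,y)=h(y-\langle\theta,\pi(x)\rangle)$ is chosen as follows.

- For (i), $h(u)=\min\{u^2,T^2\}$, and $\pi$ is the identity.
- For (iii), $h(u)=u^2-(|u|-T)_+^2$ is Huber's loss, and $\pi$ is the projection onto the ball of radius $\sqrt d\,T$. This program is convex.

In both cases $h$ is $2T$-Lipschitz. The difference $\Delta_\theta=h_\theta-h_{\theta^*}$ is $6T$-Lipschitz in $(x,y)$, and
$$|\Delta_\theta|\le\min\{2T|\langle\theta-\theta^*,x\rangle|,\ 4\kappa T^2\}.$$

*Bias.* We have $0\le u^2-h(u)\le|u|^kT^{2-k}$. Minkowski's inequality gives $\||X|^2\|_{L_{k/2}}\le d$, so $P(|X|>\sqrt d\,T)\le T^{-k}$. By Hölder's inequality, the projection changes $Ph_\theta$ by at most $2T\cdot T^{1-k}$. Hence $|P\Delta_\theta-\mathcal E(\theta)|\le C_k\rho$.

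*Corruption.* By Lemma 6, $\sup_\theta|(\tilde P_n-P_n)\Delta_\theta|\le C\rho$ with probability at least $1-\delta/2$.

*Sampling.* Let $Z_r$ be the supremum of $|(P_n-P)\Delta_\theta|$ over $\theta\in\Theta$ with $\|\theta-\theta^*\|_\Sigma\le r$. Since $\pi(x)$ is a multiple of $x$ by a factor in $[0,1]$, each $\Delta_\theta(X_i,Y_i)$ is a $2T$-Lipschitz function of $\langle\theta-\theta^*,X_i\rangle$ that vanishes at $0$. Symmetrization and contraction [BLM, Chapter 11] give, with independent random signs $\varsigma_i$,
$$EZ_r\le CT\,E\sup_{\|v\|_\Sigma\le r}\Big|\frac1n\sum_i\varsigma_i\langle v,X_i\rangle\Big|\le CTr\sqrt{d/n}.$$
These functions have variance at most $4T^2r^2$ and are bounded by $4\kappa T^2$. Bousquet's inequality [BLM, Theorem 12.5] therefore gives, with probability at least $1-e^{-t}$,
$$Z_r\le2EZ_r+C\big(Tr\sqrt{t/n}+\kappa T^2t/n\big).$$
Take $r_j=2^j\sqrt\rho$ and $t_j=\log(1/\delta)+j+2$. Since $\kappa/n\le\tau$, with probability at least $1-\delta/2$ we have $Z_{r_j}\le C(j+3)2^j\rho$ for all $j\ge0$.

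*Conclusion.* Given $\theta$, let $j\ge0$ be least with $\|\theta-\theta^*\|_\Sigma\le r_j$. The three bounds give $\tilde P_n\Delta_\theta\ge\mathcal E(\theta)-C_k(j+3)2^j\rho$. If $j\ge1$, then $\mathcal E(\theta)\ge4^{j-1}\rho$. So, after enlarging $C_k$,
$$\tilde P_n\Delta_\theta\ge\tfrac12\mathcal E(\theta)-C_k\rho\qquad\text{for all }\theta\in\Theta.\tag{6}$$
Since $\tilde P_n\Delta_{\hat\theta}\le\rho$, this proves both upper bounds. $\square$

*Adaptation.* In (i), Lepski's method removes the need to know $\epsilon,\eta,\delta$. For $\tau_j=2^{-j}$ with $0\le j\le\log_2n$, let $\Theta_j$ be the set of $C_k\tau_j^{1-2/k}$-approximate minimizers of the corresponding loss. Output a point of $\Theta_0\cap\dots\cap\Theta_j$, for the largest $j$ that makes this set nonempty.

For each $\tau_j\ge4\tau$, apply (6) with failure probability $e^{-n\tau_j/2}$. These probabilities sum to at most $\delta$. By (6), each such $\Theta_j$ contains $\theta^*$, and $\mathcal E\le4C_k\tau_j^{1-2/k}$ on it. The smallest such $\tau_j$ gives the same rate as before. If there is none, the bound is trivial.

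### 5.2 Part (ii)

We use robust gradient descent [PSBR]. Step 1 uses the smoothing idea of [AZ, OR], and Step 3 uses duality and random rounding as in [DL, DKP].

Put $\xi=(X,Y)/3$ and $M=E[\xi\xi^\top]$, so that $\|\langle u,\xi\rangle\|_{L_k}\le|u|$. Let $\mathbb B$ be the unit ball of $\mathbb R^{d+1}$. Let $\psi_u(\xi)$ be $\langle u,\xi\rangle$ clipped to $[-T,T]$. We construct an efficiently computable map $\hat g$ such that, with probability at least $1-\delta$,
$$|\hat g(u)-Mu|\le C\rho\qquad\text{for all }u\in\mathbb B.\tag{7}$$
Steps 1 and 2 each use two events, and each event fails with probability at most $\delta/4$.

**Step 1: clipped fourth moments.** Let $H(u)=nP_n\psi_u^4/T^4$. Since $k\le4$, for $|u|\le2$ we have $P\psi_u^4\le16T^{4-k}=16T^4\tau$. Hence $Ee^{H(u)}\le e^{32n\tau}$. By Markov's inequality, the average of $e^H$ over $2\mathbb B$ is at most $4e^{32n\tau}/\delta$.

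For $u\in\mathbb B$, the ball $u+\mathbb B$ fills a fraction $2^{-d-1}$ of $2\mathbb B$. By Jensen's inequality, the average of $H$ over $u+\mathbb B$ is at most
$$32n\tau+(d+1)\log2+\log(4/\delta)\le Cn\tau.$$
Also $H(u)\le H(u+z)+H(u-z)$ for every $z$. Averaging over $z\in\mathbb B$ gives $H(u)\le Cn\tau$.

Apply Lemma 6 with $a=4T^3$ and $b=T^4$. For all $u\in\mathbb B$ we obtain
$$\tilde P_n\psi_u^4\le CT^4\tau,\qquad\text{and hence}\qquad \tilde P_n(|\langle u,\xi\rangle|>T)\le C\tau.\tag{8}$$

**Step 2: clipped products.** Let $e(u,v)=\tilde P_n[\psi_u\psi_v]-u^\top Mv$ for $u,v\in\mathbb B$. Clipping changes the population mean by at most $2T^{2-k}=2\rho$. The product $\psi_u\psi_v$ is $2T$-Lipschitz, is bounded by $T^2$, and has variance at most $T^4\tau$.

Take a $1/4$-net of $\mathbb B$ with at most $9^{d+1}$ points. Bernstein's inequality, a union bound and Lemma 6 give $|e(u_0,v_0)|\le C\rho$ for all pairs of net points.

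Write general points as $u=u_0+u_1/4$ and $v=v_0+v_1/4$, with $u_0,v_0$ in the net and $u_1,v_1\in\mathbb B$. The identity
$$\psi_u\psi_v=\psi_{u_0}\psi_{v_0}+\tfrac14\psi_{u_1}\psi_v+\tfrac14\psi_{u_0}\psi_{v_1}$$
holds wherever none of the six functions is clipped. By (8), it fails on at most a fraction $C\tau$ of the observations, and there by at most $3T^2$. Therefore $\sup|e|\le C\rho+\frac12\sup|e|$, which gives
$$\sup_{u,v\in\mathbb B}|e(u,v)|\le C\rho.\tag{9}$$

**Step 3: a semidefinite program.** Given $u\in\mathbb B$, put $g_i=\psi_u(\tilde\xi_i)\,\tilde\xi_i$. Find $w\in[0,1]^n$ that minimizes, to additive accuracy $T^4\tau$,
$$\lambda_{\max}\Big(\frac1n\sum_iw_ig_ig_i^\top\Big)+\frac{T^4}n\sum_i(1-w_i).\tag{10}$$
Set $\hat g(u)=\frac1n\sum_iw_ig_i$.

By the minimax theorem, the minimum of (10) equals the maximum of $\frac1n\sum_i\min\{g_i^\top Ng_i,T^4\}$ over $N\succeq0$ with trace $1$. Pointwise,
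$$\min\{\psi_u(\xi)^2\,\xi^\top N\xi,\ T^4\}\le\psi_u(\xi)^4+\min\{(\xi^\top N\xi)^2,T^4\}.$$
Diagonalize $N=\sum_j\lambda_jv_jv_j^\top$, and let $z=\sum_j\varsigma_j\sqrt{\lambda_j}\,v_j$ with independent random signs. Then $|z|=1$, $E_z\langle z,\xi\rangle^2=\xi^\top N\xi$, and $E_z\langle z,\xi\rangle^4\le3(\xi^\top N\xi)^2$. By the Paley–Zygmund inequality, $\langle z,\xi\rangle^2\ge\xi^\top N\xi/2$ with probability at least $1/12$. So
$$\min\{(\xi^\top N\xi)^2,T^4\}\le48\,E_z\psi_z(\xi)^4 .$$
By (8), the value of (10) at our $w$ is at most $CT^4\tau$.

**Step 4: accuracy.** Fix a unit vector $v$, and let $J=\{i:|\langle v,\tilde\xi_i\rangle|>T\}$. By (8), $|J|\le Cn\tau$. For $i\notin J$ we have $\langle v,g_i\rangle=(\psi_u\psi_v)(\tilde\xi_i)$. Therefore
$$\big|\langle v,\hat g(u)\rangle-\tilde P_n[\psi_u\psi_v]\big|\le\frac{T^2}n\Big(|J|+\sum_i(1-w_i)\Big)+\frac1n\sum_{i\in J}w_i|\langle v,g_i\rangle|.$$
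By Step 3, the first term is at most $CT^2\tau$. By Cauchy–Schwarz and Step 3, the second is at most $\sqrt{C\tau\cdot CT^4\tau}$. Both are $O(\rho)$, so (9) gives (7).

**Step 5: optimization.** With $u_\theta=(-\theta,1)$ we have $L(\theta)=9u_\theta^\top Mu_\theta$. So $\hat g(u_\theta/2)$ determines $\nabla L(\theta)$ within $C\rho$, for every $\theta\in\Theta$. These approximate gradients have norm at most $C$.

Run $n$ steps of projected gradient descent with step size $n^{-1/2}$, and output the average iterate. The standard regret bound and convexity give $\mathcal E(\hat\theta)\le C(n^{-1/2}+\rho)$. Since $k\le4$, we have $n^{-1/2}\le\sqrt\tau\le\rho$. The algorithm solves $n$ semidefinite programs of polynomial size. $\square$

## 6. Lower bounds in Theorems 2 and 3

Scale so that $\sigma=1$. It suffices to obtain each term of the rates separately, capped at a constant.

**Corruption and confidence.** Let $p\le1/2$ and $a=p^{-1/k}$. Under $P_\pm$, let $(X,Y)=(\pm ae_1,Ra)$ with probability $p$, and $(0,0)$ otherwise. Both laws are noiseless and satisfy the moment assumption. Their excess risks are $pa^2(R\mp\theta_1)^2$, and for every $\theta$ one of these is at least $R^2p^{1-2/k}$.

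For second moments, compare $X\equiv0$ with the $X$-marginal of $P_+$. The two targets differ by $p^{1-2/k}$.

Couple the samples from $P_\pm$ so that the same indices are nonzero. In either problem, setting every $X_i$ to zero makes the two data sets identical. This is possible in three cases.

- If $p^{1-1/k}\le\epsilon/2$, the adversary can move the points, at expected cost $pa\le\epsilon/2$.
- If $p\le\eta/2$, the adversary can flag them.
- If $p\le\log(1/\delta)/(4n)$, all points are already zero with probability at least $e^{-2np}\ge\sqrt\delta$.

In the first two cases the attack is always allowed in the oblivious model. By Markov's inequality, it is allowed with probability at least $1/2$ in the adaptive model. So every estimator fails under one of the two laws with probability at least $\min\{1/4,\sqrt\delta/2\}>\delta$. This gives the terms $\epsilon^\beta$, $\eta^{1-2/k}$ and $(\log(1/\delta)/n)^{1-2/k}$.

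For the remaining terms there is no corruption. Let $Q_{p,\Gamma}$ be the law of a vector that equals $0$ with probability $1-p$, and is $N(0,c_k^2p^{-2/k}\Gamma)$ otherwise. Choose $c_k$ so that $Q_{p,\Gamma}\in\mathcal G_k(1)$ whenever $\Gamma\preceq2I$. Its second moment is $c_k^2p^{1-2/k}\Gamma$.

**Dimension, for regression.** Take $X\sim Q_{p,I}$ with $p=\min\{1,d/(4n)\}$. Let $Y=\langle\theta,X\rangle$, with $\theta$ uniform on the sphere of radius $R$. The excess risk is $c_k^2p^{1-2/k}|\hat\theta-\theta|^2$.

Let $\Pi$ be the projection onto the span of the sampled covariates. Then $E|\Pi\theta|^2\le R^2np/d\le R^2/4$. So $|\theta-\Pi\theta|^2\ge R^2/2$ with probability at least $1/2$. The reflection $\theta\mapsto2\Pi\theta-\theta$ preserves the prior and the data. Hence $|\hat\theta-\theta|^2\ge R^2/2$ with probability at least $1/4$. This gives the term $R^2(d/n)^{1-2/k}$ and completes Theorem 3.

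**Sampling, for second moments.** Assume $\gamma\le1$; otherwise use the argument with $p=1$ to get a constant. For $|w|\le1$, put $\Gamma_w=I+(e_1w^\top+we_1^\top)/4$. Its spectrum lies in $[1/2,3/2]$, and
$$\|\Gamma_w-\Gamma_{w'}\|\ge|w-w'|/4,\qquad \mathrm{KL}\big(Q_{p,\Gamma_w}^{\otimes n}\,\big\|\,Q_{p,\Gamma_{w'}}^{\otimes n}\big)\le Cnp\,|w-w'|^2 .$$
Let $t$ be a small constant multiple of $\min\{1,\sqrt{\gamma/p}\}$. Choose $2^d$ points $w$ in the ball of radius $t$, at mutual distance at least $t/2$.

If $d\ge2\log(1/\delta)$, Fano's inequality shows that identifying $w$ fails with probability at least $1/2$. Otherwise, the Bretagnolle–Huber inequality for two of the points gives failure probability at least $\sqrt\delta/4>\delta$. So the minimax error is at least
$$c_k\,p^{1-2/k}\min\{1,\sqrt{\gamma/p}\}.$$
The choices $p=1$ and $p=\gamma$ give $\sqrt\gamma$ and $\gamma^{1-2/k}$. This completes Theorem 2. $\square$

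## References

- [AC] J.-Y. Audibert, O. Catoni. Robust linear least squares regression. *Ann. Statist.*, 2011.
- [AZ] P. Abdalla, N. Zhivotovskiy. Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. arXiv:2205.08494.
- [BBL] S. Boucheron, O. Bousquet, G. Lugosi. Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.*, 2005.
- [BLLZ] J. Blanchet, J. Li, S. Lin, X. Zhang. Distributionally robust optimization and robust statistics. Preprint, 2024.
- [BLM] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford, 2013.
- [BM] J. Blanchet, K. Murthy. Quantifying distributional model risk via optimal transport. *Math. Oper. Res.*, 2019.
- [BS] D. Bertsekas, S. Shreve. *Stochastic Optimal Control: The Discrete-Time Case*. Academic Press, 1978.
- [CD] P. Chao, E. Dobriban. Minimax statistical estimation under Wasserstein contamination. arXiv:2308.01853.
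- [DKP] I. Diakonikolas, D. Kane, A. Pensia. Outlier robust mean estimation with subgaussian rates via stability. arXiv:2007.15618.
- [DL] J. Depersin, G. Lecué. Robust subgaussian estimation of a mean vector in nearly linear time. arXiv:1906.03058.
- [LL] Z. Liu, P.-L. Loh. Robust W-GAN-based estimation under Wasserstein contamination. arXiv:2101.07969.
- [NGS] S. Nietert, Z. Goldfeld, S. Shafiee. Robust distribution learning with local and global adversarial corruptions. arXiv:2406.06509.
- [OR] R. Oliveira, Z. Rico. Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. *Ann. Statist.*, 2024.
- [ORe] R. Oliveira, L. Resende. Trimmed sample means for robust uniform mean estimation and regression. Preprint, 2023.
- [ORT] R. Oliveira, Z. Rico, P. Thompson. The optimization landscape of robust high-dimensional mean estimation: stability, moment adaptation, and mirror descent reweighting. arXiv:2611.14966.
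- [PP] T. Pittas, A. Pensia. Optimal robust estimation under local and global corruptions: stronger adversary and smaller error. arXiv:2410.17230.
- [PSBR] A. Prasad, A. Suggala, S. Balakrishnan, P. Ravikumar. Robust estimation via robust gradient estimation. arXiv:1802.06485.
- [ZJS] B. Zhu, J. Jiao, J. Steinhardt. Generalized resilience and robust statistics. arXiv:1909.08755. Theorem numbers refer to the arXiv version.
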